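# Time-Optimal Catch-Disperse-Release Readout for Superconducting Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the smallest error with which a two-level qubit can be read out in a time $t_f$, using a Jaynes-Cummings coupling $g$ and homodyne detection with a threshold. For a coherent probe and detection efficiency $\eta$, the optimum over all control pulses is the Gaussian tail $Q(\sqrt\eta\,gt_f)$. Squeezing generated by the interaction cannot lower it. We construct catch-disperse-release sequences that approach this limit and preserve the qubit state. They reach an error $E$ within any fixed fraction of the minimum time using $O(\ln(1/E))$ photons, whereas the recent bang-bang readout needs of order $1/E$. We also obtain the optimum for nonclassical probes.

---

Measurement takes up a large part of each error-correction cycle in a superconducting processor [1], so it matters how quickly a given qubit-resonator coupling $g$ can deliver a reliable result. In the usual dispersive readout [2] the two resonator states move apart at a small fraction of $g$. The catch-disperse-release scheme of Sete *et al.* [3] does better by trapping the probe field and tuning the qubit close to resonance (see [4] for a related experiment). For $g/2\pi=30$ MHz and nine photons, their simulations gave an error of $10^{-4}$ in 30 ns, with roughly a 5% chance of changing the initial state. Fast readout can also be obtained from longitudinal [5,6] or pulsed transverse [7] coupling. Recently, del Ser *et al.* [8] showed that suddenly coupling the qubit to $\bar n$ photons gives a quantum nondemolition (QND) readout at the full rate $g$, with errors that decrease as $1/\bar n$.

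Two problems remain. First, Ref. [3] bounded the separation rate of the mean fields by $g$, but also found that the interaction squeezes the field and strongly reduces the error at a given separation. The rate bound therefore does not bound the error, and to our knowledge the smallest achievable error has not been determined. Second, both adiabatic ramps and sudden switching populate the wrong dressed states, which makes the error saturate. Here we derive the exact optimum for threshold detection and give pulse sequences that suppress the saturation to any order in $1/\bar n$.

Our method keeps the catch and release stages of Ref. [3]. In between, the qubit stays on resonance except for a few short frequency excursions, or "kicks". These form a composite pulse that maps $|0\rangle$ and $|1\rangle$ onto opposite dressed states, almost independently of the photon number. The two fields then separate at the maximum rate, and a second composite pulse restores the qubit. The motion of the dressed fields is well known [9]. Composite pulses come from magnetic resonance [10,11], and have been applied to the Jaynes-Cummings (JC) ladder to construct bosonic gates [12].

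For $g/2\pi=30$ MHz and ideal detection, we show that the minimum time for a threshold error of $10^{-4}$ is 19.7 ns. With 400 photons and four ideal kicks, this error is guaranteed in 22.8 ns, and the qubit is flipped with probability below $10^{-5}$. All our numbers are evaluations of analytical formulas. The longer proofs are in the Supplemental Material.

In the frame rotating at the resonator frequency, the Hamiltonian is ($\hbar=1$)

$$H=H_q(t)+g(a\sigma_++a^\dagger\sigma_-)+B(t)a^\dagger+B^*(t)a. \tag{1}$$

Here $H_q(t)$ is an arbitrary qubit Hamiltonian and $B(t)$ is an arbitrary drive. The protocols of Ref. [3] have $H_q=\Delta(t)Z/2$, where $\Delta$ is the detuning and $Z=|0\rangle\langle0|-|1\rangle\langle1|$. Initially the qubit is in $|0\rangle$ or $|1\rangle$, and the resonator is in a probe state that does not depend on the qubit.

At time $t_f$ the field is released and a quadrature $x=(ae^{-i\varphi}+a^\dagger e^{i\varphi})/2$ is measured. The outcome is $I=x+\xi$, where $\xi$ is Gaussian noise of width $\sigma_n=\tfrac12\sqrt{\eta^{-1}-1}$. For outcome distributions $P_0$ and $P_1$, the best decision rule has error $E=\frac12\int\min(P_0,P_1)\,dI$. The usual rule, which compares $I$ with a threshold, has error $E_{\rm th}\ge E$. We write $Q(z)=(2\pi)^{-1/2}\int_z^\infty e^{-w^2/2}dw$.

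Let us first derive the lower bound. A displacement of $a$ removes $B(t)$; it adds a term to $H_q$ and shifts $P_0$ and $P_1$ equally. Write $a=e^{i\varphi}(x+ip)$, with $p=-(i/2)\partial_x$. The coupling becomes $g(xW+pV)$, where $W=e^{i\varphi}\sigma_++{\rm H.c.}$ and $V=ie^{i\varphi}\sigma_++{\rm H.c.}$ The two-component wavefunction then obeys

$$\partial_t\psi=-\tfrac g2V\partial_x\psi-i\,[H_q(t)+gxW]\,\psi . \tag{2}$$

This is a Dirac equation, an analogy familiar from quantum simulation [13]. Its density $\rho=\psi^\dagger\psi$ and current $j=g\psi^\dagger V\psi/2$ satisfy $\partial_t\rho=-\partial_xj$. Since $V$ has eigenvalues $\pm1$, we have $|j|\le g\rho/2$, whatever the controls.

Let $F(x,t)$ be the cumulative distribution of $x$. The derivative $\frac{d}{dt}F(x\pm gt/2,t)=\pm g\rho/2-j$ is nonnegative for the upper sign and nonpositive for the lower sign. Hence

$$F(x-L,0)\le F(x,t_f)\le F(x+L,0),\qquad L=gt_f/2. \tag{3}$$

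Mixed states obey the same inequality by linearity. Thus every quantile of the distribution, however far in the tail, moves by at most $L$. Equivalently, the final quadrature is distributed as the initial one plus a possibly correlated shift of magnitude at most $L$.

Let $I_{\rm in}$ be the outcome that the probe alone would give. For a threshold $x_c$, one qubit state is misidentified with probability at least $\Pr(I_{\rm in}>x_c+L)$. The other is misidentified with probability at least $\Pr(I_{\rm in}\le x_c-L)$. Therefore

$$E_{\rm th}\ge\tfrac12\inf_{x_c}\Pr\big(|I_{\rm in}-x_c|>L\big). \tag{4}$$

For a coherent probe $I_{\rm in}$ is Gaussian with width $1/(2\sqrt\eta)$, so that

$$E_{\rm th}\ge Q(D),\qquad D=\sqrt\eta\,gt_f . \tag{5}$$

A target error $E_*$ thus requires at least the time $t_{\min}=Q^{-1}(E_*)/(\sqrt\eta\,g)$. This is consistent with the squeezing found in Ref. [3], which helps at a fixed *separation*. At a fixed *time*, the separation lost in producing the squeezing always cancels the gain.

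A general decision rule could exploit fine structure in $P_0$ and $P_1$, but detection noise limits this. We prove that

$$E\ge\frac{Q(D)}{4D+6}\qquad\Big(\text{coherent probe, }\eta\le\tfrac{\sqrt5-1}{2}\Big), \tag{6}$$

$$E\ge Q\Big(gt_f\sqrt{\eta/(1-\eta)}\Big)\qquad(\text{any probe, }\eta<1). \tag{7}$$

In particular, with a coherent probe and a phase-preserving amplifier ($\eta\le1/2$), no decision rule improves the error exponent $D^2/2$.

These bounds also hold if the resonator is attached to a passive linear network, such as a Purcell filter or a time-dependent coupler, and $x$ belongs to a normalized output mode $A$. In the interaction picture $a(t)=c(t)A+(\text{orthogonal modes})$, with $|c(t)|\le1$. The orthogonal modes do not contribute to the current, so $|j|\le g\rho/2$ still holds.

Now let us show that the limit can be approached. We catch a coherent state $|\lambda\rangle$ with $\lambda=\sqrt{\bar n}$, switch off the drive, and control only $\Delta(t)$. The excitation number $N$ is conserved. In the pair $\{|0,N\rangle,|1,N-1\rangle\}$ the Hamiltonian is $\Delta Z/2+grX$, where $r=\sqrt N$ and $X,Y,Z$ are Pauli matrices. The ground state corresponds to $r=0$. A kick of area $\phi=\int\Delta\,dt$ applies $e^{-i\phi Z/2}$.

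Our aim is to apply $e^{-i\tau rZ}$ in a time close to $\tau/g$. This operation is exactly QND, since it gives

$$|0\rangle|\lambda\rangle\to|0\rangle\,e^{-i\tau\sqrt n}|\lambda\rangle,\qquad |1\rangle|\lambda\rangle\to|1\rangle\,e^{i\tau\sqrt{n+1}}|\lambda\rangle, \tag{8}$$

where $n=a^\dagger a$. The two fields rotate by approximately $\mp\theta$, with $\theta=\tau/2\lambda$. We measure $x=(a-a^\dagger)/2i$ with the threshold at zero.

The simplest sequence has five resonant intervals, of durations

$$\frac{\pi}{4g\lambda},\quad\frac{\pi}{2g\lambda},\quad\frac1g\Big(\tau-\frac{\sqrt3\,\pi}{2\lambda}\Big),\quad\frac{\pi}{2g\lambda},\quad\frac{\pi}{4g\lambda}.$$

They are separated by kicks of areas $2\pi/3$, $\pi/6$, $\pi/6$, and $2\pi/3$. Let $\zeta$ be the larger of the two norm distances between the actual final states and those in Eq. (8), ignoring their overall phases. The probability of flipping the qubit is at most $\zeta^2$. For $\bar n\ge250$ this sequence gives

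$$gt_f=\tau+\frac{(3-\sqrt3)\pi}{2\lambda},\qquad \zeta\le\frac{\pi^2}{8\bar n}. \tag{9}$$

Thus four kicks improve the $1/\bar n$ error probability of Ref. [8] to $1/\bar n^2$. More generally, for every integer $k\ge1$ and $\bar n\ge2$ we construct a sequence with

$$gt_f=\tau+\frac{(2k-1)\pi}{\lambda},\qquad \zeta^2\le6\,k!\Big(\frac{\pi^2}{4\bar n}\Big)^k. \tag{10}$$

The fields in Eq. (8) are not Gaussian, and their small tails determine the error. We bound these tails by writing each field exactly as a superposition of coherent states. For $\theta\le0.3$ the result is

$$\sqrt{E_{\rm th}}\le K\sqrt{Q(\delta)}+\sqrt{\lambda\tau}\,e^{-\lambda\tau/4}+\zeta, \tag{11}$$

where $\delta=2\sqrt\eta\,\lambda\sin\theta$ and

$$K=\frac{e^{b^2/4m}}{\sqrt m}\Big[1-Q\Big(\frac b{\sqrt{2m}}\Big)\Big]+\frac1{2\sqrt{1-1.6\,\theta}},\qquad m=1-\frac\theta2,\quad b=\frac{\delta^2+3}{2\sqrt{\lambda\tau}}.$$

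As $\bar n\to\infty$ at fixed $\tau$, we have $K\to1$, $\zeta\to0$, and $\delta\to D$. Therefore **Eq. (5) is the exact optimum over all protocols.**

The required photon number grows only logarithmically. For every $0<\mu\le1$ there is a constant $C_\mu$ such that any target $E_*\le Q(1)\approx0.16$ is reached with

$$t_f\le(1+\mu)\,t_{\min},\qquad \bar n\le\frac{C_\mu}{\eta}\ln\frac1{E_*}. \tag{12}$$

The probability of flipping the qubit is then also below $E_*$.

As an example, take the five-interval sequence with $\bar n=400$, so that $\zeta\le3.09\times10^{-3}$. For $\eta=1$ and $\tau=4.2$ we get $\delta=4.192$ and $K=1.68$. For $\eta=1/2$ and $\tau=5.9$ we get $\delta=4.157$ and $K=1.56$. In both cases Eq. (11) gives $E\le E_{\rm th}<9\times10^{-5}$. The times for an error of $10^{-4}$ at $g/2\pi=30$ MHz compare as follows.

| $\eta$ | Ref. [3], $\bar n=9$ | Five intervals, $\bar n=400$ | Limit $t_{\min}$ |
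|---|---|---|---|
| 1 | 30 ns | 22.8 ns | 19.7 ns |
| 1/2 | 40 ns | 31.8 ns | 27.9 ns |

The resources differ: Ref. [3] uses fewer photons and smooth ramps, and includes a few nanoseconds for the catch. In our scheme the catch can be omitted, because displacing $a$ by $\lambda$ replaces the photons with a qubit drive $g\lambda X$, as also noted in Ref. [8]. None of the times includes the release.

We next consider nonclassical probes. Take any probe with finite $\langle n^2\rangle$, displace it by $\lambda$ along the real axis, and apply the same sequence. As $\lambda\to\infty$, the two distributions become rigid shifts of the initial one by $\mp L$. Hence Eq. (4) is the exact optimum for every such probe. For a Gaussian probe with variance $v_s/4$, the optimum is

$$E_{\rm th}=Q\Big(gt_f\big/\sqrt{v_s+\eta^{-1}-1}\Big). \tag{13}$$

The benefit of injected squeezing is known [5,7]; Eq. (13) shows how much of it any JC protocol can use. With 10 dB of squeezing and $\eta=1$, the minimum time in our example falls to 6.2 ns. The limit $v_s\to0$ shows that Eq. (7) is also tight.

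Our results concern the model (1), and neglect decoherence and counter-rotating terms. The example needs a Rabi frequency of 1.2 GHz, so it calls for a strongly anharmonic qubit. For a multilevel qubit the lower bounds hold with $g$ replaced by $g\|V\|$, which is $\sqrt3\,g$ for a three-level transmon, but we do not claim that they are then attainable.

The kicks are idealized as instantaneous. Kicks of height $\Delta_m$ and total area $\phi_{\rm tot}$ add $\phi_{\rm tot}/\Delta_m$ to the time and at most $g\sqrt{\bar n+1}\,\phi_{\rm tot}/\Delta_m$ to $\zeta$. Finite pulses therefore approach the same limits, but we have not optimized them for realistic $\Delta_m$ or for small $\bar n$. Whether a non-threshold rule can improve the exponent for a coherent probe with $\eta>0.618$ remains open.

In conclusion, we determined the minimum error of a JC readout with threshold homodyne detection, for any duration, efficiency, and probe. The limit follows from the finite speed at which probability moves along a field quadrature. A catch-disperse-release readout with composite frequency pulses approaches it, preserves the qubit state, and needs a photon number only logarithmic in the inverse error.

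## Supplemental Material

We use the log-concavity of $Q$ and the standard bounds [14], valid for $z>0$,

$$\tfrac14\big(3z+\sqrt{z^2+8}\big)\le-Q'(z)/Q(z)\le z+1/z. \tag{S1}$$

### Arbitrary decision rules

By Eq. (3), the final quadratures for the two qubit states can be coupled so that they differ by at most $2L$. Two Gaussians of width $\sigma_n$ with centers at most $2L$ apart cannot be distinguished with error below $Q(L/\sigma_n)$. Averaging over the coupling proves Eq. (7).

To prove Eq. (6), center the probe at zero. Its width is $\sigma_0=1/2$, with $L^2/\sigma_0^2=D^2/\eta$ and $L^2/\sigma_n^2=D^2/(1-\eta)$. For a nonconstant decision rule, write the probability of answering "1" at a given $x$ as $Q(-\ell(x)/\sigma_n)$. The Neyman-Pearson lemma for shifted Gaussians gives $|\ell(x)-\ell(x')|\le|x-x'|$.

Define $h(x)=\min(\max\ell,\,-\min\ell)$, with the extrema taken over $[x-L,x+L]$. This function obeys the same Lipschitz bound. Equation (3) implies

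$$2E\ge\big\langle Q(h(x_{\rm in})/\sigma_n)\big\rangle=\Pr[\xi\ge h(x_{\rm in})]. \tag{S2}$$

We claim that there are $x_*$ and $h_*\ge h(x_*)$ with $x_*^2/\sigma_0^2+h_*^2/\sigma_n^2\le D^2$. If $h_0=h(0)\le\sqrt{1-\eta}\,L$, take $x_*=0$ and $h_*=\sqrt{1-\eta}\,L$.

Otherwise $h_0>\sqrt{1-\eta}\,L\ge\eta L$, by the assumption on $\eta$. The function $\ell$ takes both values $\pm h_0$ in $[-L,L]$. Between these points it has a zero $z$, with $|z|\le L-h_0\le\eta L$. After reflecting $x$ and changing the sign of $\ell$ if necessary, we have $z\le0$ and $\ell(x_1)=h_0$ for some $x_1\in[z+h_0,L]$.

Set $x_*=z+\eta L$, which lies in $[0,\eta L]$. Each point of $[x_*-L,x_*+L]$ is within $(1-\eta)L$ of $z$, or within $(1+\eta)L-h_0$ of $x_1$. In either case $\ell\ge-(1-\eta)L$ there. So $h_*=(1-\eta)L$ proves the claim.

The event in Eq. (S2) contains the wedge $\xi\ge h_*+|x_{\rm in}-x_*|$. In the coordinates $(x_{\rm in}/\sigma_0,\xi/\sigma_n)$, its apex is within $D$ of the origin, and its angle is $\omega=2\arctan(\sigma_n/\sigma_0)>1.33$. Using Eq. (S1),

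$$2E\ge\frac\omega{2\pi}\int_0^\infty w\,e^{-(D+w)^2/2}dw=\frac{\omega}{\sqrt{2\pi}}\big[-Q'(D)-DQ(D)\big]\ge\frac{0.53\,Q(D)}{D+\sqrt2}.$$

This implies Eq. (6).

### Pulse sequences

Let $R_\phi(\gamma)=\exp[-i\gamma(X\cos\phi+Y\sin\phi)/2]$. A resonant interval of length $\pi/4g\lambda$ applies $R_0(\gamma)$, where

$$\gamma=\frac\pi2+\epsilon,\qquad \epsilon=\frac{\pi y}{2\lambda},\qquad y=r-\lambda.$$

Kicks change the axis $\phi$. Up to fixed $Z$ rotations at its ends, the five-interval sequence is $G^Te^{-i\tau_0rX}G$. Here $G=R_{\pi/6}(2\gamma)R_{5\pi/6}(\gamma)$ and $\tau_0=\tau-\sqrt3\pi/2\lambda\ge0$. With $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, matrix multiplication gives

$$\langle+|G|0\rangle=e^{-i\pi/3}\cos^2\tfrac\epsilon2\,\big(\cos\tfrac\epsilon2-i\sqrt3\sin\tfrac\epsilon2\big)=e^{-i\pi/3-i\sqrt3\epsilon/2}\sum_ja_je^{-i\omega_j\epsilon}.$$

For $j=3,1,-1,-3$, the frequencies are $\omega_j=(j-\sqrt3)/2$ and the coefficients are $8a_j=1+\sqrt3,\ 3+\sqrt3,\ 3-\sqrt3,\ 1-\sqrt3$.

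We have $\sum a_j=1$ and $\sum a_j\omega_j^2=0$, and only $a_{-3}$ is negative. The inequality $-w^4/24\le1-\cos w-w^2/2\le0$ then gives

$$1-\sum_ja_j\cos\omega_j\epsilon\le|a_{-3}|\,\omega_{-3}^4\,\epsilon^4/24\le\epsilon^4/8.$$

So $G|0\rangle$ is within $\epsilon^2/2$ of $e^{-i\pi/3-i\sqrt3\epsilon/2}|+\rangle$. Since $\langle0|G^T|+\rangle=\langle+|G|0\rangle$, the reverse step has the same phase and the same bound. The sequence thus maps $|0\rangle$ to $e^{-i\tau r}|0\rangle$, up to a constant phase and an error at most $\epsilon^2$. Because it lies in $SU(2)$, the conjugate statement holds for $|1\rangle$. Hence $\zeta^2\le(\pi^2/4\bar n)^2\langle y^4\rangle$.

The average is over $N=n$ or $N=n+1$, with $n$ Poisson distributed. Put $d=N/\bar n-1$, so that $y=\lambda d/(1+\sqrt{1+d})$. For $d\ge-1$,

$$\big[2/(1+\sqrt{1+d})\big]^4\le1-d+14d^2.$$

Indeed, for $|d|\le1$ the left side is a power series in $-d$ that begins with $1-d$ and has positive coefficients summing to 16. For $d>1$ it is below 1.

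The Poisson moments give $\langle d^5\rangle>0$ and

$$\bar n^4\langle d^4\rangle\le3\bar n^2+11\bar n+1,\qquad \bar n^6\langle d^6\rangle\le15\bar n^3+130\bar n^2+57\bar n+1.$$

For $\bar n\ge250$ it follows that $\langle y^4\rangle\le1/4$, which proves Eq. (9).

For general $k$ we use Theorems 3 and 5 of Ref. [15] (see also [11]). Let $M$ be even. Let $f_1$ be a real even polynomial of degree at most $M$, and $f_2$ a real odd polynomial of degree at most $M-1$. Suppose that $f_1^2(\cos w)+\sin^2w\,f_2^2(\cos w)\le1$ for all $w$. Then $M$ copies of $e^{-iwX}$, interleaved with suitable fixed $Z$ rotations, give an $SU(2)$ matrix with identity component $f_1(\cos w)$ and $iX$ component $\sin w\,f_2(\cos w)$.

Take $w=\gamma/2$ and $M=4k-2$. Choose the two components to be $1/\sqrt2$ and $S(\gamma)/\sqrt2$, where

$$S(\gamma)=\frac{(2k-1)!!}{(2k-2)!!}\int_0^\gamma\cos^{2k-1}\gamma'\,d\gamma'.$$

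This choice is allowed, because $|S|\le1$ and $S$ is a sine polynomial of degree $2k-1$. The squared distance of the resulting matrix from $e^{i\pi X/4}$ is

$$1-S=\frac{(2k-1)!!}{(2k-2)!!}\int_0^\epsilon\sin^{2k-1}\epsilon'\,d\epsilon'\le\frac{\epsilon^{2k}}2.$$

Conjugation by $Z$ rotations gives equally good approximations to $e^{\pm i\pi Y/4}$. We insert them in the identity $e^{i\pi Y/4}e^{-i\tau rX}e^{-i\pi Y/4}=e^{-i\tau rZ}$. The total error is at most $\sqrt2|\epsilon|^k$, and the duration is that of Eq. (10).

It remains to bound $\langle y^{2k}\rangle$. The Poisson Chernoff exponent at $n=z^2\bar n$ is $\bar n(2z^2\ln z-z^2+1)$. It is at least $\bar n(z-1)^2$ for $z\le1$, and at least $2\bar n(z-1)^2$ for $z\ge1$. Replacing $n$ by $n+1$ multiplies the upper-tail bound by $z^2$. Thus, for $w>0$,

$$\Pr(|y|>w)\le e^{-w^2}+e^{2w/\lambda-2w^2}\le(1+e^{1/\bar n})e^{-w^2}\le3e^{-w^2}.$$

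Integration gives $\langle y^{2k}\rangle\le3\,k!$, which proves Eq. (10).

### Error at finite photon number

Let $0\le\Pi\le1$ be the measurement operator for $I>0$. For a coherent state, $\|\Pi^{1/2}|z\rangle\|^2=Q(-2\sqrt\eta\,{\rm Im}\,z)$. By the triangle inequality and complex conjugation, it suffices to bound $\|\Pi^{1/2}e^{-i\tau\sqrt N}|\lambda\rangle\|$ for $N=n$ and $N=n+1$.

We start from the standard identity

$$e^{-c\sqrt N}=\frac c{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-c^2/4u-Nu}\,du .$$

We continue it to $c=i\tau$, turning the start of the contour through the upper half-plane until it leaves the origin at $\arg u=\pi$. A suitable contour is

$$u=\alpha+i\beta,\qquad\alpha=\theta e^q\tanh q,\qquad\beta=\theta(1+\tanh q),\qquad q\in\mathbb R.$$

On it, $v=\lambda(\sqrt u-i\theta/\sqrt u)$ is real, with $v^2=2\theta\lambda^2\sinh q\tanh q$. Also,

$$|e^{\tau^2/4u}|=e^{\lambda^2\alpha-v^2},\qquad\frac{\tau\,|du|}{2\sqrt\pi\,|u|^{3/2}}=J\,\frac{dv}{\sqrt\pi},\qquad J=\frac{2\theta}{|u+i\theta|}.$$

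Since $e^{-un}|\lambda\rangle=e^{-\lambda^2(1-e^{-2\alpha})/2}|\lambda e^{-u}\rangle$, the required norm is at most

$$\int\frac{dv}{\sqrt\pi}\,J\max(1,e^{-\alpha})\,e^{-v^2+\lambda^2f(\alpha)}\sqrt{Q(\delta')}. \tag{S3}$$

Here $f(\alpha)=\alpha-(1-e^{-2\alpha})/2$ and $\delta'=2\sqrt\eta\,\lambda e^{-\alpha}\sin\beta$. We split the integral into three parts, using $\theta\le0.3$.

(i) For $q\le0$, put $s=-\tanh q$. Then $v^2\ge2\theta\lambda^2s^2=\lambda\tau s^2$ and $|\alpha|\le\theta se^{-s}$. Therefore

$$\lambda^2f\le\lambda^2\alpha^2e^{2|\alpha|}\le\lambda^2\theta^2s^2\le\theta v^2/2,\qquad Je^{-\alpha}\le\frac{2e^{\theta s}}{2-s}\le2^se^{\theta s}\le e^s.$$

Concavity of the sine gives $\delta'\ge(1-s)\delta$. Log-concavity of $Q$ and Eq. (S1) then give $Q(\delta')\le Q(\delta)e^{(\delta^2+1)s}$. The integrand is at most $\sqrt{Q(\delta)/\pi}\,e^{-mv^2+b|v|}$. Integrating over the half-line yields the first term of $K$.

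(ii) For $0\le q\le\ln2$, we have $J\le1$ and $\lambda^2f\le\lambda^2\alpha^2\le1.6\,\theta v^2$. Moreover,

$$\frac{\sin\beta}{\sin\theta}\ge1+(2\cos\theta-1)\tanh q\ge1+0.9\tanh q\ge e^{0.6\tanh q}\ge e^\alpha.$$

Thus $\delta'\ge\delta$, and integration yields the second term of $K$.

(iii) For $q\ge\ln2$, we use $Q\le1$ and $\alpha\ge1.2\,\theta$. The exponent in Eq. (S3) is

$$\lambda^2\big[\theta e^{-q}\tanh q-\tfrac12(1-e^{-2\alpha})\big]\le\lambda^2\theta\,\big(\tfrac13-0.85\big)\le-\lambda\tau/4.$$

The measure satisfies $J\,dv/\sqrt\pi\le\lambda\sqrt{2\theta/\pi}\,e^{-q/2}dq$, whose integral over this region is below $\sqrt{\lambda\tau}$. This gives the second term of Eq. (11) and completes its proof.

### Photon cost and general probes

To prove Eq. (12), let $D_*=Q^{-1}(E_*)\ge1$, so that $e^{-3D_*^2}\le E_*\le e^{-D_*^2/2}$. Choose

$$\tau=(1+\mu/2)D_*/\sqrt\eta,\qquad k=\lceil D_*^2\rceil,\qquad\lambda=\tau/2\theta,$$

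where $\theta$ is a small constant depending only on $\mu$.

For small $\theta$ we have $(1+\mu/4)D_*\le\delta\le3D_*/2$, and hence $Q(\delta)\le E_*e^{-\mu D_*^2/4}$. Also $b\le2\delta\sqrt{2\theta}$, so $\ln K=O(\sqrt\theta\,D_*^2)$. The first term in Eq. (11) is then at most $\sqrt{E_*}\,e^{-\mu/16}$.

For the other two terms, $\lambda\tau\ge D_*^2/2\theta$ and $\zeta^2\le6(2\pi^2\theta^2)^{D_*^2}$. Their ratios to $\sqrt{E_*}$ tend to zero with $\theta$, uniformly in $D_*$ and $\eta$. So $E_{\rm th}\le E_*$ and $\zeta^2\le E_*$ for small enough $\theta$. The extra duration in Eq. (10) is at most $6\pi\theta D_*/g\le\mu t_{\min}/2$. Finally, $\bar n=\tau^2/4\theta^2$ obeys Eq. (12).

For a general probe displaced by $\lambda$, the inequality $|y|\le|N-\lambda^2|/\lambda$ keeps $\langle y^2\rangle$ bounded as $\lambda\to\infty$. The error of the five-interval sequence is at most $\min(2,\epsilon^2)\le\sqrt2|\epsilon|$, so $\zeta\to0$. Now use the identity

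$$\tau r=\tau\lambda/2+\theta N-\theta y^2.$$

The last term has a vanishing effect, because $\langle|e^{i\theta y^2}-1|^2\rangle\le2\theta\langle y^2\rangle\to0$. The term $\theta N$ rotates the probe by $\mp\theta\to0$ and shifts $x$ by $\mp\lambda\sin\theta\to\mp L$. The outcome distributions therefore converge in total variation to those of $I_{\rm in}\mp L$, which saturate Eq. (4).
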